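\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dbar}{{\mkern3mu\mathchar'26\mkern-12mu d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Ld}{\mathcal L_{d,\infty}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title{Singular values of quantum derivatives via plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Weyl law of Frank, Sukochev and Zanin for the quantised derivative $\dbar f$ of a function $f\in\dot W^1_d(\R^d)$, $d\geq2$. We also recover their Weyl law for pseudodifferential operators and the equivalence of $\|\dbar f\|_{\Ld}$ and $\|\nabla f\|_{L_d}$. The asymptotics are obtained by testing the operator on plane waves, and the uniform bound comes from Bessel's inequality and the maximal theorem. No symbolic calculus, Tauberian theorem, Cwikel estimate or previously known Weyl law is used.
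\end{abstract}

\maketitle

\section{Introduction and main results}

In Connes' quantised calculus \cite{Co} the differential of a function is a commutator, and its size is measured by the decay of its singular values. On $\R^d$ the critical rate of decay is $t^{-1/d}$. Frank, Sukochev and Zanin \cite{FSZ} found the exact asymptotics at this rate under the weakest possible hypothesis on the function. Our aim is to prove their results by a short, self-contained argument. The theorems in this introduction are theirs or older; the contribution of this paper is the proof.

\subsection{Spectral asymptotics for quantum derivatives}

Throughout, $d\geq2$ and $D=-i\nabla$. Let $N=2^{[d/2]}$ and fix Hermitian $N\times N$ matrices $\gamma_1,\ldots,\gamma_d$ with $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{j,k}$. We write $\gamma\cdot z=\sum_j z_j\gamma_j$ and
$$
\omega(\xi)=\frac{\gamma\cdot\xi}{|\xi|},\qquad F=\omega(D).
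$$
Thus $F$ is the sign of the Dirac operator $\gamma\cdot D$, a self-adjoint unitary on $L_2(\R^d,\C^N)$. Functions are identified with the operators of multiplication by them. The quantised derivative of $f$ is $\dbar f=i[F,f]$. For $f\in L_{1,{\rm loc}}(\R^d)$ it is understood as the form
\begin{equation}\label{form}
\langle v,\dbar f\,u\rangle=i\int_{\R^d}f\,\big(\overline{Fv}\cdot u-\overline v\cdot Fu\big)\,dx,\qquad u,v\in C_c^\infty(\R^d,\C^N).
\end{equation}
The bracket is bounded, compactly supported and of integral zero. For $f\in BMO(\R^d)$ the form defines a bounded operator \cite{CRW}, but we will not need this.

The space $\dot W^1_d(\R^d)$ consists of the locally integrable functions with gradient in $L_d$. The singular value function $\mu(t,\cdot)$ and the weak Schatten ideal $\Ld$ are recalled in Section \ref{sec:prelim}.

\begin{thm}\label{iff}
For $f\in L_{1,{\rm loc}}(\R^d)$, the conditions $\dbar f\in\Ld$ and $f\in\dot W^1_d(\R^d)$ are equivalent. When they hold,
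$$
c_d\|\nabla f\|_d\leq\|\dbar f\|_{d,\infty}\leq C_d\|\nabla f\|_d ,
$$
with positive constants that depend on $d$ alone.
\end{thm}

This goes back to Rochberg and Semmes \cite{RS} and to the appendix of \cite{CST}. Lord, McDonald, Sukochev and Zanin \cite{LMSZ} proved it for bounded $f$ by means of double operator integrals and Cwikel's estimate, and their bound is an input in \cite{FSZ}. Recently Frank \cite{Fr26} extended the upper bound to general Fourier multipliers, using Schur multipliers and Cwikel's estimate. Hyt\"onen \cite{Hy} gave a simple proof of it for $d>2$ that applies to rough singular integrals.

The central result of \cite{FSZ} is the following Weyl law.

\begin{thm}\label{main}
Every real-valued $f\in\dot W^1_d(\R^d)$ satisfies
$$
\lim_{t\to\infty}t^{\frac1d}\mu(t,\dbar f)=\kappa_d\|\nabla f\|_d,\qquad
\kappa_d=\frac1{2\pi}\Big(\frac Nd\int_{\Sph}(1-\theta_d^2)^{\frac d2}\,d\theta\Big)^{\frac1d}.
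$$
\end{thm}

Our proof gives the limit for complex-valued $f$ as well; see \eqref{complex}. As in \cite{FSZ}, one obtains a sharpening of a theorem of Janson and Wolff \cite{JW}.

\begin{cor}\label{const}
If $\dbar f$ is bounded and $\mu(t,\dbar f)=o(t^{-1/d})$ as $t\to\infty$, then $f$ is constant.
\end{cor}

\subsection{Spectral asymptotics for classical pseudodifferential operators}

Let $\Pi$ be the $C^*$-algebra on $L_2(\R^d)$ generated by the functions $f\in\C+C_0(\R^d)$ and the Fourier multipliers $g(D/|D|)$ with $g\in C(\Sph)$. The principal symbol $\sym$ is the $*$-homomorphism from $\Pi$ to the bounded continuous functions on $\R^d\times\Sph$ that sends these generators to $f(x)$ and $g(\theta)$; see \cite{SZ}.

\begin{thm}\label{psido}
Suppose that $T\in\Pi$ and that $T=T\phi$ for some $\phi\in C_c^\infty(\R^d)$. Then
$$
\lim_{t\to\infty}t^{\frac1d}\mu\big(t,T(1-\Delta)^{-\frac12}\big)=d^{-\frac1d}(2\pi)^{-1}\|\sym(T)\|_{L_d(\R^d\times\Sph)}.
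$$
\end{thm}

In \cite{FSZ} this is proved by transference from the torus for $d>2$ and by a separate argument for $d=2$. Theorem \ref{main} is then deduced by approximating $|\dbar f|^2$. Weyl laws for operators of negative order originate with Birman and Solomyak \cite{BS77}. Ponge's proofs \cite{Po23,Po26} derive them, on closed manifolds, from the pseudodifferential calculus and the Weyl law for elliptic operators. McDonald, Xiong and Zhang \cite{MXZ} prove an operator-valued version and apply it to commutators. For general singular integrals, Hyt\"onen \cite{Hy} determines the upper and lower limits up to constants.

We treat both Weyl laws in the same way, and neither depends on the other. Conjugation by the plane wave $e^{ix\cdot\xi/h}$ turns $h^{-1}\dbar f$ into
$$
i\Big[\frac{\omega(\xi+hD)-\omega(\xi)}h,\,f\Big].
$$
As $h\to0$, this tends to multiplication by $\nabla f\cdot\nabla\omega(\xi)$, and the spectral projections converge with it. Integration over $\xi$ counts the singular values above $h$ within a bounded region of phase space. One triangle inequality shows that the remainder is negligible.

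Several ideas are borrowed. Reading off a symbol from plane waves is H\"ormander's definition \cite{Ho}, and computing traces by integration over test states is familiar from coherent state proofs of Weyl's law, such as \cite{Fr23}. In the uniform bound, formula \eqref{poisson} is an elementary counterpart of the double operator integral in \cite{LMSZ}. The use of maximal functions for Schatten bounds comes from \cite{RS}, the use of densities of orthonormal systems from Rumin and Frank \cite{Ru,Fr14}, and the splitting of the integral from Hedberg \cite{He}. The approximation and mollification steps in Section \ref{sec:final} follow \cite{LMSZ,FSZ}.

Section \ref{sec:prelim} lists the textbook facts that we use. Section \ref{sec:abstract} contains the plane wave argument. It is applied to $\dbar f$ in Section \ref{sec:comm}, where we also prove the uniform bound, and to $\Pi$ in Section \ref{sec:psido}. Section \ref{sec:final} removes the smoothness assumption on $f$. A reader interested only in Theorem \ref{main} can skip Section \ref{sec:psido}.

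\section{Preliminaries and notations}\label{sec:prelim}

\subsection{Function spaces}

We write $\|\cdot\|_p$ for the norm in $L_p$, $W^1_2$ for the usual Sobolev space, and $C$ for constants that may change from line to line. The Fourier transform is unitary.

For $f\in\dot W^1_d(\R^d)$ there are $f_k\in C_c^\infty(\R^d)$ with $\|\nabla f_k-\nabla f\|_d\to0$ \cite[Theorem 11.43]{Le}. By Poincar\'e's inequality, $f_k-b_k\to f$ in $L_{1,{\rm loc}}$ for suitable constants $b_k$.

The following facts can be found in \cite[Chapters III and V]{St}. Off the diagonal, the kernel of $F$ is bounded by $C|x-y|^{-d}$. The operator $(1-\Delta)^{-1/2}$ is convolution with a function that decays exponentially at infinity. The operator $e^{-s|D|}$ is convolution with the Poisson kernel $p_s$, for which $\|p_s\|_2^2=Cs^{-d}$, and the Hardy--Littlewood maximal theorem gives
\begin{equation}\label{maximal}
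\Big\|\sup_{s>0}|e^{-s|D|}w|\Big\|_2\leq C\|w\|_2 .
\end{equation}

\subsection{Operator spaces}

Our reference is \cite[Chapter 11]{BS}. The operator norm is $\|\cdot\|$, the Hilbert--Schmidt norm is $\|\cdot\|_\HS$, and $|A|=(A^*A)^{1/2}$, also for matrices. We set
$$
\mu(t,A)=\inf\{\|A-K\|:\ {\rm rank}\,K\leq t\},\qquad \|A\|_{d,\infty}=\sup_{t>0}t^{\frac1d}\mu(t,A).
$$
The operators with $\|A\|_{d,\infty}<\infty$ form the complete ideal $\Ld$. For compact $A$, let $n(h,A)$ be the number of singular values that are at least $h$. Since $n(h,A)\leq t$ exactly when $\mu(t,A)<h$, we have
\begin{equation}\label{count}
\lim_{t\to\infty}t\,\mu(t,A)^d=\lim_{h\to0}h^dn(h,A)
\end{equation}
whenever the second limit exists. For compact $A$ we also use the norm
$$
\|A\|_{(d)}=\sup n^{\frac1d-1}\sum_{j=1}^n|\langle v_j,Au_j\rangle| ,
$$
where the supremum runs over all $n$ and all orthonormal systems $(u_j)$, $(v_j)$. By Ky Fan's principle, the largest value of the sum is $\sum_{j=0}^{n-1}\mu(j,A)$, so that
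\begin{equation}\label{kyfan}
\|A\|_{d,\infty}\leq\|A\|_{(d)}\leq\tfrac d{d-1}\|A\|_{d,\infty}.
\end{equation}

We record two standard lemmas.

\begin{lem}\label{approx}
Let $A_k\to A$ in $\Ld$. If $\lim_{t\to\infty}t^{1/d}\mu(t,A_k)=c_k$ and $c_k\to c$, then $\lim_{t\to\infty}t^{1/d}\mu(t,A)=c$.
\end{lem}

\begin{proof}
For $0<\epsilon<1$,
$$
\mu((1+\epsilon)t,A_k)-\mu(\epsilon t,A-A_k)\leq\mu(t,A)\leq\mu((1-\epsilon)t,A_k)+\mu(\epsilon t,A-A_k).
$$
Multiply by $t^{1/d}$ and let $t\to\infty$, $k\to\infty$ and $\epsilon\to0$, in this order.
\end{proof}

\begin{lem}\label{proj}
Let $B_h$ and $B$ be bounded operators such that $B_hu\to Bu$ and $B_h^*u\to B^*u$ as $h\to0$ for all $u$ in a dense subspace. If $1$ is not an eigenvalue of $|B|$, then $\one_{[1,\infty)}(|B_h|)\to\one_{[1,\infty)}(|B|)$ strongly.
\end{lem}

\begin{proof}
For self-adjoint operators, convergence on a common core implies strong resolvent convergence. This in turn implies strong convergence of the spectral projections for $(-1,1)$, provided $\pm1$ are not eigenvalues of the limit \cite[Theorems VIII.25(a) and VIII.24(b)]{ReSi}. In general, replace each operator $B$ by the self-adjoint operator $\left(\begin{smallmatrix}0&B^*\\B&0\end{smallmatrix}\right)$. Its absolute value is $|B|\oplus|B^*|$, and the two summands have the same nonzero eigenvalues.
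\end{proof}

\section{An abstract limit theorem}\label{sec:abstract}

In this section we prove the result from which all our asymptotics follow. Here $N\geq1$ is arbitrary. For an operator $X$ on $L_2(\R^d,\C^N)$, $h>0$ and $\xi\neq0$, put
$$
X_{h,\xi}=e^{-ix\cdot\xi/h}\,X\,e^{ix\cdot\xi/h}.
$$
This operation fixes multiplication operators and sends $m(D)$ to $m(D+\xi/h)$.

\begin{thm}\label{weyl}
Let $a:\R^d\times(\R^d\setminus\{0\})\to\C^{N\times N}$ be continuous, homogeneous of degree $-1$ in $\xi$, and zero for $x$ outside a ball. Let $A$ be a bounded operator on $L_2(\R^d,\C^N)$ with the following properties:
\begin{enumerate}
\item[(i)] $A^*$ is bounded from $L_2$ to $W^1_2$;
\item[(ii)] $A\one_{\{|x|>L\}}$ is Hilbert--Schmidt for some $L$;
\item[(iii)] for all $\xi\neq0$ and $u\in C_c^\infty$, we have in $L_2$, as $h\to0$,
$$
h^{-1}A_{h,\xi}u\to a(\cdot,\xi)u,\qquad h^{-1}A^*_{h,\xi}u\to a(\cdot,\xi)^*u .
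$$
\end{enumerate}
Then
$$
\lim_{t\to\infty}t\,\mu(t,A)^d=\frac1{d(2\pi)^d}\int_{\R^d}\int_{\Sph}\tr|a(x,\theta)|^d\,d\theta\,dx .
$$
\end{thm}

\begin{proof}
In polar coordinates one sees that the right side equals
$$
I=(2\pi)^{-d}\iint_{\R^d\times\R^d}n(1,a(x,\xi))\,dx\,d\xi .
$$
Let $L$ and $R$ be so large that (ii) holds and that this integrand vanishes unless $|x|\leq L$ and $|\xi|\leq R$. Set
$$
\beta=\one_{\{|x|\leq L\}},\qquad P=\one_{[0,R]}(|hD|),\qquad E=\one_{[h,\infty)}(|A|).
$$
By (i), with $M=\||D|A^*\|$,
\begin{equation}\label{high}
\|A(1-P)\|=\|(1-P)A^*\|\leq Mh/R .
\end{equation}
Since $AP=A\beta P+A(1-\beta)P$ is Hilbert--Schmidt, this shows that $A$ is compact. Hence $\|E\|_\HS^2=n(h,A)$ is finite, and by \eqref{count} we must prove that $h^d\|E\|_\HS^2\to I$.

\emph{Step 1.} We show that
\begin{equation}\label{bulk}
\lim_{h\to0}h^d\|E\beta P\|_\HS^2=I .
\end{equation}
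Let $e_1,\ldots,e_N$ be the standard basis of $\C^N$. By Fourier inversion,
$$
E\beta Pu=(2\pi)^{-\frac d2}\sum_\nu\int_{|\eta|\leq R/h}E(e^{ix\cdot\eta}\beta e_\nu)\,\hat u_\nu(\eta)\,d\eta .
$$
Taking the $L_2$-norm of the kernel and substituting $\eta=\xi/h$, we get
\begin{equation}\label{plancherel}
h^d\|E\beta P\|_\HS^2=(2\pi)^{-d}\int_{|\xi|\leq R}\sum_\nu\|E_{h,\xi}\,\beta e_\nu\|_2^2\,d\xi .
\end{equation}
Note that $E_{h,\xi}=\one_{[1,\infty)}(|h^{-1}A_{h,\xi}|)$. The set of $(x,\xi)$ for which $1$ is a singular value of $a(x,\xi)$ meets each ray $\{(x,r\theta):r>0\}$ in at most $N$ points, so it is a null set. Consequently, for almost every $\xi$, the multiplication operator $|a(\cdot,\xi)|$ does not have the eigenvalue $1$. For these $\xi$, property (iii) and Lemma \ref{proj} give
$$
\sum_\nu\|E_{h,\xi}\,\beta e_\nu\|_2^2\to\sum_\nu\big\|\one_{[1,\infty)}(|a(\cdot,\xi)|)\beta e_\nu\big\|_2^2=\int_{|x|\leq L}n(1,a(x,\xi))\,dx .
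$$
The integrand in \eqref{plancherel} is at most $N\|\beta\|_2^2$, so \eqref{bulk} follows by dominated convergence.

\emph{Step 2.} We remove the cutoffs. The definition of $E$ gives $\|Eu\|_2\leq h^{-1}\|Au\|_2$ for all $u$. Together with \eqref{high}, this yields
\begin{align*}
\|E(1-\beta)P\|_\HS&\leq h^{-1}\|A(1-\beta)\|_\HS,\\
\|E(1-P)\|_\HS&\leq\|E\|_\HS\,\|E(1-P)\|\leq\tfrac MR\|E\|_\HS .
\end{align*}
Since $1=\beta P+(1-\beta)P+(1-P)$, we conclude that
$$
\|E\beta P\|_\HS\leq\|E\|_\HS\leq\|E\beta P\|_\HS+h^{-1}\|A(1-\beta)\|_\HS+\tfrac MR\|E\|_\HS .
$$
Take $R>M$, move the last term to the left and multiply by $h^{d/2}$. Using \eqref{bulk} and $d\geq2$, we find
$$
\sqrt I\leq\liminf_{h\to0}h^{\frac d2}\|E\|_\HS\leq\limsup_{h\to0}h^{\frac d2}\|E\|_\HS\leq\frac{\sqrt I+\|A(1-\beta)\|_\HS}{1-M/R}.
$$
By (ii), the right side tends to $\sqrt I$ as $L,R\to\infty$.
\end{proof}

\section{Commutator estimates}\label{sec:comm}

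Our goal in this section is to prove the asymptotics and the uniform bound for $f\in C_c^\infty(\R^d)$, which may be complex-valued. In Fourier space, $\dbar f$ has the kernel
\begin{equation}\label{kernel}
i(2\pi)^{-\frac d2}\hat f(\xi-\eta)\,(\omega(\xi)-\omega(\eta)).
\end{equation}
From $\gamma\cdot\xi=|\xi|\,\omega(\xi)$ and $\omega(\xi)^2=1$ we obtain
\begin{equation}\label{identity}
\omega(\xi)-\omega(\eta)=\frac{\gamma\cdot(\xi-\eta)-\omega(\xi)\,\big(\gamma\cdot(\xi-\eta)\big)\,\omega(\eta)}{|\xi|+|\eta|},
\end{equation}
and in particular
\begin{equation}\label{lip}
\|\omega(\xi)-\omega(\eta)\|\leq\frac{2|\xi-\eta|}{|\xi|+|\eta|}.
\end{equation}

\subsection{Asymptotics in the smooth case}

For $z\in\C^d$ and $\theta\in\Sph$ we have $z\cdot\nabla\omega(\theta)=\gamma\cdot(z-(z\cdot\theta)\theta)$. Define
$$
q(z)=\Big(\frac1{d(2\pi)^d}\int_{\Sph}\tr|z\cdot\nabla\omega(\theta)|^d\,d\theta\Big)^{\frac1d}.
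$$
This is a seminorm on $\C^d$. It is a norm, because the $\gamma_j$ are linearly independent and no $z\neq0$ is parallel to every $\theta$. For real $z$, the matrix $(z\cdot\nabla\omega(\theta))^2$ is $|z|^2-(z\cdot\theta)^2$ times the identity. By rotation invariance,
\begin{equation}\label{real}
q(z)=\kappa_d|z|,\qquad z\in\R^d .
\end{equation}

\begin{prop}\label{smooth}
Let $f\in C_c^\infty(\R^d)$, and let $\chi$ be either $1$ or a real function in $C_c^\infty(\R^d)$. Then
$$
\lim_{t\to\infty}t^{\frac1d}\mu\big(t,\chi(\dbar f)\chi\big)=\|\chi^2q(\nabla f)\|_d .
$$
\end{prop}

\begin{proof}
We check the hypotheses of Theorem \ref{weyl} for $A=\dbar f$ and $a(x,\xi)=\nabla f(x)\cdot\nabla\omega(\xi)$. They then clearly hold for $\chi A\chi$ and $\chi^2a$ as well. Passing to $A^*$ and $a^*$ amounts to replacing $f$ by $\overline f$.

(i) By \eqref{kernel} and \eqref{lip}, the kernel of $|D|\dbar f$ in Fourier space is bounded by $C|\xi-\eta||\hat f(\xi-\eta)|$. This is an integrable function of $\xi-\eta$, so $|D|\dbar f$ is bounded. The same holds for $\overline f$.

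(ii) If $f$ is supported in $\{|x|\leq L/2\}$, then $A\one_{\{|x|>L\}}=-ifF\one_{\{|x|>L\}}$. The kernel of this operator is bounded by $C|f(x)||y|^{-d}\one_{\{|y|>L\}}$, which is square integrable.

(iii) We have $h^{-1}A_{h,\xi}=i[G_h(D),f]$ with $G_h(\eta)=h^{-1}(\omega(\xi+h\eta)-\omega(\xi))$. Here $G_h(\eta)\to\eta\cdot\nabla\omega(\xi)$, and $\|G_h(\eta)\|\leq2|\eta|/|\xi|$ by \eqref{lip}. For $u\in C_c^\infty$, dominated convergence applied to $\hat u$ and $\widehat{fu}$ gives
$$
h^{-1}A_{h,\xi}u\to i[\nabla\omega(\xi)\cdot D,f]u=a(\cdot,\xi)u .\qedhere
$$
\end{proof}

\subsection{A uniform bound}

\begin{prop}\label{upper}
If $f\in C_c^\infty(\R^d)$, then $\|\dbar f\|_{d,\infty}\leq C_d\|\nabla f\|_d$.
\end{prop}

\begin{proof}
Let $V=\gamma\cdot\nabla f$. Insert \eqref{identity} into \eqref{kernel} and write $(|\xi|+|\eta|)^{-1}=\int_0^\infty e^{-s|\xi|}e^{-s|\eta|}\,ds$. Since $\hat f\in L_1$, Fubini's theorem gives, for all $u,v\in L_2$,
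\begin{equation}\label{poisson}
\langle v,\dbar f\,u\rangle=\int_0^\infty\big\langle e^{-s|D|}v,\,(V-FVF)\,e^{-s|D|}u\big\rangle\,ds .
\end{equation}
For an orthonormal system $w=(w_j)_{j=1}^n$, put
$$
\rho_w(x)=\int_0^\infty\sum_{j=1}^n|e^{-s|D|}w_j(x)|^2\,ds,\qquad
m_w(x)=\sum_{j=1}^n\sup_{s>0}|e^{-s|D|}w_j(x)|^2 .
$$
The components of $e^{-s|D|}w_j(x)$ are the inner products of $w_j$ with $p_s(x-\cdot)e_\nu$. By Bessel's inequality, the integrand in $\rho_w$ is therefore at most $N\|p_s\|_2^2=Cs^{-d}$. Thus
$$
\rho_w\leq\int_0^\infty\min\{m_w,Cs^{-d}\}\,ds=C'm_w^{1-\frac1d}.
$$
Since $\int m_w\,dx\leq Cn$ by \eqref{maximal}, H\"older's inequality yields
$$
\int_{\R^d}|\nabla f|\,\rho_w\,dx\leq C\|\nabla f\|_d\,n^{1-\frac1d}.
$$
Now let $u=(u_j)_{j=1}^n$ and $v=(v_j)_{j=1}^n$ be orthonormal systems. Then so are $Fu$ and $Fv$. As $F$ commutes with $e^{-s|D|}$ and $\|V(x)\|\leq2|\nabla f(x)|$, it follows from \eqref{poisson} that
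$$
\sum_{j=1}^n|\langle v_j,\dbar f\,u_j\rangle|\leq\int_{\R^d}|\nabla f|\,(\rho_u+\rho_v+\rho_{Fu}+\rho_{Fv})\,dx\leq C\|\nabla f\|_d\,n^{1-\frac1d}.
$$
The operator $\dbar f$ is compact by Proposition \ref{smooth}, so \eqref{kyfan} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{psido}}\label{sec:psido}

In this section we apply Theorem \ref{weyl} with $N=1$. Let $J=(1-\Delta)^{-1/2}$, and let $\Pi_0$ be the dense $*$-subalgebra of $\Pi$ generated by $\C+C_c^\infty(\R^d)$ and the operators $g(D/|D|)$, $g\in C(\Sph)$.

\begin{proof}[Proof of Theorem \ref{psido}]
\emph{Step 1.} Let $S\in\Pi_0$. We verify the hypotheses of Theorem \ref{weyl} for
$$
A=S\phi J,\qquad a(x,\xi)=\sym(S)(x,\xi/|\xi|)\,\phi(x)\,|\xi|^{-1}.
$$
Property (i) holds because $A^*=J\overline\phi S^*$. Property (ii) holds because $\phi$ has compact support and the kernel of $J$ decays exponentially.

For (iii), fix $\xi\neq0$. The operators $S_{h,\xi}$ are uniformly bounded and converge strongly to $\sym(S)(\cdot,\xi/|\xi|)$, both on $L_2$ and on $W^1_2$. Indeed, this is trivial for a function in $\C+C_c^\infty$, it follows from dominated convergence for $g(D/|D|)$, and it is preserved by sums and products. The same applies to $S^*$. Next, $h^{-1}J_{h,\xi}$ is the Fourier multiplier with symbol
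$$
\big(h^2+|\xi+h\eta|^2\big)^{-\frac12}\leq(1+|\eta|)\,|\xi|^{-1},
$$
where we used $|\xi|\leq|\xi+h\eta|+h|\eta|$. As operators from $W^1_2$ to $L_2$, these multipliers are therefore uniformly bounded and converge strongly to $|\xi|^{-1}$. Composing the limits gives (iii) for both $A$ and $A^*$. We conclude that
\begin{equation}\label{dense}
\lim_{t\to\infty}t^{\frac1d}\mu(t,S\phi J)=d^{-\frac1d}(2\pi)^{-1}\|\sym(S)\phi\|_{L_d(\R^d\times\Sph)} .
\end{equation}

\emph{Step 2.} The case $S=1$ of \eqref{dense} shows that $\phi J\in\Ld$. Choose $S_k\in\Pi_0$ with $\|S_k-T\|\to0$. Then $S_k\phi J\to T\phi J=TJ$ in $\Ld$. Since $\sym$ is contractive, $\sym(S_k)\phi\to\sym(T)\phi=\sym(T)$ in $L_d$. The theorem follows from \eqref{dense} and Lemma \ref{approx}.
\end{proof}

\section{Proof of Theorems \ref{iff} and \ref{main}}\label{sec:final}

It remains to pass from smooth to general functions.

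\begin{proof}[Proof of Theorem \ref{main} and of the upper bound in Theorem \ref{iff}]
Let $f\in\dot W^1_d(\R^d)$ be complex-valued, and choose $f_k\in C_c^\infty(\R^d)$ as in Section \ref{sec:prelim}. By Proposition \ref{upper}, the sequence $(\dbar f_k)$ is Cauchy in $\Ld$. The form \eqref{form} ignores constants and is continuous under convergence in $L_{1,{\rm loc}}$, so the limit is $\dbar f$. Hence $\dbar f\in\Ld$ and $\|\dbar f\|_{d,\infty}\leq C_d\|\nabla f\|_d$.

Since $q$ is a norm, $q(\nabla f_k)\to q(\nabla f)$ in $L_d$. Proposition \ref{smooth} with $\chi=1$ and Lemma \ref{approx} now give
\begin{equation}\label{complex}
\lim_{t\to\infty}t^{\frac1d}\mu(t,\dbar f)=\|q(\nabla f)\|_d .
\end{equation}
For real-valued $f$, the right side is $\kappa_d\|\nabla f\|_d$ by \eqref{real}.
\end{proof}

\begin{proof}[Proof of the converse and of the lower bound in Theorem \ref{iff}]
Let $f\in L_{1,{\rm loc}}(\R^d)$ with $\dbar f\in\Ld$. Let $f_\epsilon=\Phi_\epsilon*f$, where $\Phi_\epsilon\geq0$ is a standard mollifier, and let $\tau_y$ be translation by $y$. By \eqref{form} and Fubini's theorem,
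$$
\dbar f_\epsilon=\int_{\R^d}\Phi_\epsilon(y)\,\tau_y(\dbar f)\tau_y^*\,dy .
$$
The integrand is a norm continuous family of compact operators, and $\|\cdot\|_{(d)}$ is a unitarily invariant norm. Therefore $\dbar f_\epsilon$ is compact and $\|\dbar f_\epsilon\|_{(d)}\leq\|\dbar f\|_{(d)}$.

Let $\chi\in C_c^\infty(\R^d)$ with $0\leq\chi\leq1$, and take $g\in C_c^\infty(\R^d)$ equal to $f_\epsilon$ near the support of $\chi$. By \eqref{form}, $\chi(\dbar g)\chi=\chi(\dbar f_\epsilon)\chi$. Proposition \ref{smooth} and \eqref{kyfan} then give
$$
\|\chi^2q(\nabla f_\epsilon)\|_d\leq\|\dbar f_\epsilon\|_{d,\infty}\leq\tfrac d{d-1}\|\dbar f\|_{d,\infty}.
$$
Letting $\chi\uparrow1$ and using that $q$ is a norm, we obtain $c_d\|\nabla f_\epsilon\|_d\leq\|\dbar f\|_{d,\infty}$. As $\nabla f_\epsilon\to\nabla f$ in the sense of distributions, weak compactness in $L_d$ shows that $\nabla f\in L_d$, with the same bound.
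\end{proof}

\begin{proof}[Proof of Corollary \ref{const}]
The hypothesis implies $\dbar f\in\Ld$, so $f\in\dot W^1_d(\R^d)$ by Theorem \ref{iff}. By \eqref{complex}, $q(\nabla f)=0$ almost everywhere, and hence $\nabla f=0$.
\end{proof}

\end{document}
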